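\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=21mm, bottom=21mm, left=20mm, right=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\HG}{HG}

\begin{document}

\title{The hat guessing number of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each vertex of a graph $G$ receives a hat in one of $q$ colors and guesses that color from the hats of its neighbors, following a strategy fixed in advance.
The hat guessing number $\HG(G)$ is the largest $q$ for which some strategy always produces a correct guess.

Alon, Ben-Eliezer, Shangguan and Tamo proved that the complete $r$-partite graph satisfies $\HG(K_{n,\ldots,n})\ge n^{\frac{r-1}{r}-o(1)}$, as a consequence of a theorem on unequal part sizes.
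We derive their full theorem by iterating one short lemma, which describes how the failure probability of a random strategy drops when a new part is added to the graph.
The lemma is proved by a single union bound, and it replaces both components of the original proof, namely, the saturated matrices and the strategies for restricted sets of colorings.

The same lemma, applied with different part sizes, gives $\HG(K_{n,\ldots,n})=\Omega(n^{1-2^{1-r}}/\ln n)$, which improves the exponent for every $r\ge 3$.
\end{abstract}

\section{Introduction}

\noindent The hat guessing game on a graph was introduced by Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL}.
A player stands on each vertex of a finite simple graph $G$, and an adversary gives every player a hat in one of $q$ colors.
The players see only the hats of their neighbors.
Using rules agreed upon beforehand, they all guess their own colors at once, and they win if some guess is correct.
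If they can win against every coloring, then $G$ is {\it $q$-solvable}.
The largest such $q$ is the {\it hat guessing number} $\HG(G)$.

For example, the complete graph $K_n$ is $n$-solvable: player $i$ assumes that the colors add up to $i$ modulo $n$, and one of these assumptions is true.
A winning strategy on a subgraph also wins on the whole graph, so a large clique forces a large hat guessing number.
This paper concerns graphs that have a large hat guessing number although their cliques are small.

\subsection{Complete multipartite graphs}

\noindent Butler et al.\ \cite{BHKL} showed that $\HG(K_{n,n})$ tends to infinity with $n$, and Gadouleau and Georgiou \cite{GG} improved their bound by showing that $K_{q-1,(q-1)^{q-1}}$ is $q$-solvable.
Both constructions use a number of vertices at least exponential in $q$, and so they left open the following question.

\begin{question}[\cite{BHKL}]\label{q:butler}
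Is $\HG(K_{n,n})$ bounded from below by a fixed positive power of $n$?
\end{question}

Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST} gave a positive answer.
Write $K_{m,\ldots,m,n}$ for the complete $r$-partite graph with $r-1$ parts of size $m$ and one of size $n$.
Their main result, Theorem 1.2 of \cite{ABST}, states that this graph is $q$-solvable for $m=(2q\ln q)^{\frac{1}{r-1}}$ and $n=cr(q\ln q)^{\frac{r}{r-1}}$, where $c$ does not depend on $q$.
Our purpose is to give a simpler proof of it.
We prove it in the following form, which has $c=3$ and allows both sizes to be rounded down.

\begin{theorem}[cf.\ Theorem 1.2, \cite{ABST}]\label{thm:main}
Let $r,q\ge 2$ be integers and let $m=\lfloor(2q\ln q)^{\frac{1}{r-1}}\rfloor$.
Then for every integer $n>(2q\ln q+r-2)m$, and in particular for $n=\lfloor 3r(q\ln q)^{\frac{r}{r-1}}\rfloor$, the complete $r$-partite graph $K_{m,\ldots,m,n}$ satisfies
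$$\HG(K_{m,\ldots,m,n})\ge q.$$
Consequently, $\HG(K_{n,\ldots,n})\ge n^{\frac{r-1}{r}-o(1)}$ for fixed $r$ and $n\to\infty$.
\end{theorem}

The proof starts with $n$ players who guess at random, and adds the other parts one at a time.
It keeps track of a single number, the probability of failing on a fixed coloring.
Each new part makes this probability much smaller (Lemma \ref{lem:step}), and in the end the expected number of colorings on which the players fail is less than one.

Nothing in this argument requires the new parts to have the same size.
Letting them grow gives a better exponent.

\begin{theorem}\label{thm:better}
For integers $r\ge 2$ and $n\ge r^2$, the complete $r$-partite graph with parts of size $n$ satisfies
$$\HG(K_{n,\ldots,n})\ge\left\lfloor\frac{n^{1-2^{1-r}}}{4\ln n}\right\rfloor.$$
\end{theorem}

For instance, $\HG(K_{n,n,n})\ge n^{\frac34-o(1)}$.
To our knowledge the best previous bound was the $n^{\frac23-o(1)}$ of \cite{ABST}, which is also the bound quoted in the recent paper \cite{Ran}.

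\subsection{Organization}

\noindent Section \ref{sec:related} compares the proof with earlier arguments and credits the ideas that it borrows.
Section \ref{sec:prelims} sets up random strategies, and Section \ref{sec:multipartite} contains the lemma and the proofs of Theorems \ref{thm:main} and \ref{thm:better}.
These two sections use no outside results.

\section{Related work}
\label{sec:related}

\noindent The proof in \cite{ABST} is the only earlier proof for general $r$ that we know of.
(A note added to that paper reports that Chervak obtained the case $r=2$ independently.)
It combines two different arguments.
First, the large part plays according to a {\it saturated matrix}, an object from hashing and zero-error list decoding \cite{CRRS,FK}, which is constructed by the alteration method (Lemma 3.4 there).
This leaves a list of fewer than $2q\ln q$ possible colorings for the union of the small parts.
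Second, the small parts are shown to be {\it partially solvable} with respect to any list of at most $m^{r-1}$ colorings, by an induction that separates the colorings of one part with many extensions in the list from those with few (Lemma 4.5 there).
Alon and Chizewer \cite[Section 3]{AC} used the same two stages for book graphs, with a plain union bound in place of the alteration.

Our proof has neither stage.
It constructs no matrix, and it never has to solve a multipartite graph on an arbitrary list of colorings.
What is new is the form of Lemma \ref{lem:step}: it applies to a random strategy on any graph, and its conclusion is of the same kind as its hypothesis.
Hence the argument for two parts is already the whole argument for $r$ parts.

Several ingredients are borrowed.
Random guessing functions for the large part come from \cite{ABST}.
The device of letting $m$ players cover $m$ candidate colorings, one each, goes back to \cite{BHKL} and is Lemma 3.2 of \cite{ABST}.
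Indeed, for $r=2$ our strategy is the one outlined in Subsection 3.1 of \cite{ABST}, and only the analysis is shorter.
Pushing an error probability below the reciprocal of the number of inputs, and then fixing the random choices, is familiar from Adleman's theorem \cite{Adleman}.
The repeated squaring behind Theorem \ref{thm:better} resembles the construction of He and Li \cite{HL}, where the number of colors is roughly squared at each level, on much larger graphs.

As for upper bounds, it was shown in \cite{GG} that $\HG(K_{n,n})\le n+1$, and Ran\dj elovi\'c \cite{Ran} recently improved this to $(1+o(1))n/\ln\ln n$.

\section{Preliminaries}
\label{sec:prelims}

\noindent Fix an integer $q\ge 2$ and let the set of colors be $[q]=\{1,\ldots,q\}$.
A {\it coloring} of $G$ is any vector in $[q]^{V(G)}$.
A {\it strategy} specifies, for each vertex, a guess as a function of the colors of its neighbors.
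It {\it fails} on a coloring if all the guesses are wrong.
We write $I_m$ for the graph with $m$ vertices and no edges, and $G\vee I_m$ for the graph obtained from $G$ by adding $m$ pairwise nonadjacent vertices, each joined to every vertex of $G$.

A {\it random strategy} is a strategy drawn from some probability distribution.
The guessing functions of different vertices need not be independent.
For a real number $a$, call $G$ {\it $a$-reliable} if it has a random strategy $S$ such that
$$\Pr[S\text{ fails on }y]\le q^{-a}\qquad\text{for every coloring }y\text{ of }G.$$

\begin{observation}\label{obs}
$(i)$ $I_n$ is $\frac{n}{q\ln q}$-reliable.
$(ii)$ If $G$ is $a$-reliable with $a>|V(G)|$, then $G$ is $q$-solvable.
\end{observation}

\begin{proof}
For $(i)$, $n$ independent uniform guesses are all wrong with probability $(1-\frac1q)^n\le e^{-n/q}$.
For $(ii)$, the expected number of colorings on which $S$ fails is at most $q^{|V(G)|-a}<1$, so some outcome of $S$ fails on none.
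\end{proof}

\section{Complete multipartite graphs}
\label{sec:multipartite}

\noindent We first determine the effect of adding one part, and then choose the part sizes for each of the two theorems.

\subsection{Adding one part}

\begin{lemma}\label{lem:step}
Let $m\ge1$ be an integer and let $b\ge 0$.
If $G$ is $(m+b)$-reliable, then $G\vee I_m$ is $\big(m+(m+1)b\big)$-reliable.
\end{lemma}

\begin{proof}
For each $x\in[q]^m$, draw an independent copy $S_x$ of the random strategy of $G$.
For each coloring $y$ of $G$, list the set
$$L_y=\{x\in[q]^m: S_x\text{ fails on }y\}$$
in lexicographic order.
All of this is done before the hats are assigned.
When $I_m$ is colored by $x$ and $G$ is colored by $y$, the players guess as follows.
\begin{itemize}
\item The vertices of $G$, all of which see $x$, play $S_x$.
\item The $j$th vertex of $I_m$, which sees $y$, guesses the $j$th coordinate of the $j$th member of $L_y$ (or the color $1$, if $|L_y|<j$).
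\end{itemize}

Fix $(x,y)$ and suppose that this strategy fails on it.
Then $x\in L_y$, since the vertices of $G$ are all wrong.
Moreover, $x$ is not the $j$th member of $L_y$ for any $j\le m$, since the $j$th vertex of $I_m$ is wrong.
So $L_y$ contains $x$ and $m$ other vectors.
There are at most $(q^m)^m$ choices for the other vectors, and by independence any $m+1$ distinct vectors all lie in $L_y$ with probability at most $q^{-(m+b)(m+1)}$.
Thus the probability of failing on $(x,y)$ is at most
\[
q^{m^2}\cdot q^{-(m+b)(m+1)}=q^{-(m+(m+1)b)}.\qedhere
\]
\end{proof}

\subsection{Parts of equal size}

\noindent If $m$ is kept fixed, then each application of Lemma \ref{lem:step} multiplies $b$ by $m+1$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $\lambda=q\ln q>1$, so that $m\ge 1$ and $(m+1)^{r-1}>2\lambda$.
Let $n>(2\lambda+r-2)m$.
By Observation \ref{obs} $(i)$, $I_n$ is $(m+b)$-reliable with $b=\frac n\lambda-m>0$.
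Applying Lemma \ref{lem:step} $r-1$ times shows that $K_{m,\ldots,m,n}$ is $a$-reliable with
$$a=m+(m+1)^{r-1}b>m+2\lambda b=2n-(2\lambda-1)m>n+(r-1)m.$$
The right-hand side is the number of vertices, so the graph is $q$-solvable by Observation \ref{obs} $(ii)$.

The particular value of $n$ in the statement is admissible, because
$$(2\lambda+r-2)m\le r\lambda\cdot2\lambda^{\frac1{r-1}}<\lfloor3r\lambda^{\frac r{r-1}}\rfloor.$$
Finally, for fixed $r$ and large $n$ take $q=\lfloor(\frac n{3r})^{\frac{r-1}r}/\ln n\rfloor=n^{\frac{r-1}r-o(1)}$.
Then $n\ge3r\lambda^{\frac r{r-1}}>m$, so $K_{n,\ldots,n}$ contains the $q$-solvable graph $K_{m,\ldots,m,n}$.
\end{proof}

\subsection{Parts of growing size}

\noindent For a given value of $m+b$, Lemma \ref{lem:step} gains the most when $m$ and $b$ are about equal.

\begin{corollary}\label{cor:square}
Let $s\ge1$ be real.
If $G$ is $4s$-reliable, then $G\vee I_{\lfloor2s\rfloor}$ is $4s^2$-reliable.
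\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:step} with $m=\lfloor2s\rfloor$ and $b=4s-m$.
Both $m+1$ and $b$ are at least $2s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:better}}]
Let $s=n^{2^{1-r}}$ and $q=\lfloor\frac{n}{4s\ln n}\rfloor$.
We may assume that $q\ge2$.
Since $q\le n$ we have $\frac{n}{q\ln q}\ge4s$, so $I_n$ is $4s$-reliable by Observation \ref{obs} $(i)$.
Apply Corollary \ref{cor:square} successively with the $r-1$ values $s,s^2,s^4,\ldots,s^{2^{r-2}}=\sqrt n$.
The result is a $4n$-reliable complete $r$-partite graph with one part of size $n$ and $r-1$ parts of size at most $2\sqrt n\le n$.
It is a subgraph of $K_{n,\ldots,n}$ with at most $n+2(r-1)\sqrt n<3n$ vertices, and by Observation \ref{obs} $(ii)$ it is $q$-solvable.
\end{proof}

The exponent in Theorem \ref{thm:better} approaches $1$ exponentially fast in $r$, but for $r=2$ it is still the $\frac12$ of \cite{ABST}.
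We do not know whether a bounded number of parts suffices to reach the limit.

\begin{question}
Is there a fixed $r$ for which the complete $r$-partite graph satisfies $\HG(K_{n,\ldots,n})\ge n^{1-o(1)}$?
\end{question}

\end{document}
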